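\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\newcommand{\Q}{\mathcal Q}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\renewcommand{\Pr}{\mathbf P}
\newcommand{\Y}{\mathbf Y}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\mbar}{\bar m}
\newcommand{\mhat}{\hat m_n}
\newcommand{\mubar}{\bar\mu}
\newcommand{\muhat}{\hat\mu_n}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\CAT}{\mathsf{CAT}}
\newcommand{\dl}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\para}[1]{\medskip\noindent\emph{#1.}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
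\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sequential Coupling Bounds for Fr\'echet Means]{Sequential Coupling Bounds for Fr\'echet Means of Dependent Data with Optimal Dependence on Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rico and Sch\"otz bound the mean squared error of the empirical Fr\'echet mean of arbitrarily dependent observations by the displacements of exchangeable copies of the sample. We strengthen this coupling bound in three ways. First, the same copies control higher moments and give Gaussian tails with the optimal exponent. Second, the copies may be chosen step by step along a filtration. This covers nonreversible and nonstationary processes, and is exact for autoregressions on which the original bound does not tend to zero. Third, in $\CAT(\kappa)$ spaces with $\kappa>0$ and for data of circumradius $\varrho<\pi/(2\sqrt\kappa)$, we lower the curvature factor from $C_\Delta^4$ to the optimal order $C_\Delta^2$, where $C_\Delta=\Delta/\sin\Delta$ and $\Delta=2\varrho\sqrt\kappa$. We also determine the optimal leading constant for every $\varrho$. For data within distance $R<\pi/(2\sqrt\kappa)$ of their mean, the optimal finite-sample factor is exactly $\cos^{-2}(\sqrt\kappa R)$. Under a nondegeneracy condition, the bound extends to all $R<\pi/\sqrt\kappa$. The curvature results rest on a Lipschitz map into a Hadamard space that does not decrease the error of the mean.
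\end{abstract}

\maketitle

\section{Introduction}

In a Hilbert space, the mean squared error of an average is a sum of covariances, whatever the joint law of the observations. For observations $\Y=(Y_1,\dots,Y_n)$ in a metric space $(\Q,d)$, the expectation and the average are replaced by the Fr\'echet means
\[
\mbar\in\operatorname*{arg\,min}_{q\in\Q}\frac1n\sum_{i=1}^n\E[d(Y_i,q)^2],
\qquad
\mhat\in\operatorname*{arg\,min}_{q\in\Q}\frac1n\sum_{i=1}^n d(Y_i,q)^2 ,
\]
and there is no such expansion. Rico and Sch\"otz \cite{RS26} recently found a substitute. For each $i$, let $\Y^i$ be an \emph{exchangeable copy with $i$-independence}: the pair $(\Y,\Y^i)$ is exchangeable, and $Y_i^i$ is independent of $\Y$. Their coupling bound \cite[Theorems 4.2 and 5.1]{RS26} reads
\begin{equation}\label{eq:RS}
\E[d(\mhat,\mbar)^2]\le\frac{K^2}{2n^2}\sum_{i,k=1}^n\E\big[d(Y_i,Y_i^i)\,d(Y_k,Y_k^i)\big].
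\end{equation}
Here $K=1$ in Hadamard spaces. In a $\CAT(\kappa)$ space with $\kappa>0$, the observations must lie in a closed convex set of circumradius $\varrho<\pi/(2\sqrt\kappa)$, and $K^2=C_\Delta^4$ with $\Delta=2\varrho\sqrt\kappa$ and $C_\Delta=\Delta/\sin\Delta$.

We remove three limitations of \eqref{eq:RS}. It concerns only the second moment. For some geometrically contracting Markov chains, its right-hand side stays bounded away from zero for every choice of copies. Finally, its curvature factor is not of the right order.

\subsection{A sequential coupling principle}

We reveal the sample along a filtration $\F_0\subseteq\dots\subseteq\F_J$. At step $j$, we form exchangeable copies of the conditional laws of the observations. Their Wasserstein displacements define a random cost $\Gamma_j$ (Definition~\ref{def:scheme}). Put $V_s:=\sum_j\|\Gamma_j\|_{L^s}$. For $s=1$ and all $s\ge2$, we prove
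\begin{equation}\label{eq:main}
\E[d(\mhat,\mbar)^{2s}]^{1/s}\le(2s-1)K^2V_s,
\qquad
\Pr\big(d(\mhat,\mbar)\ge r\big)\le2\exp\Big(-\frac{r^2}{2K^2V_\infty}\Big),
\end{equation}
with $K=1$ in Hadamard spaces (Theorem~\ref{thm:had}). The case $J=s=1$ is \eqref{eq:RS}. The proof follows the excess of the objective at $\mbar$ over its minimum, viewed as a function of the underlying measure. This function is as smooth as a squared Hilbert norm.

\subsection{Results}

Besides \eqref{eq:main} in Hadamard spaces, we obtain the following.

\para{Positive curvature} Normalize $\kappa=1$. In the setting of \cite{RS26}, Theorem~\ref{thm:pos} gives \eqref{eq:main}, and hence \eqref{eq:RS}, with
\[
K^2=\min\{C_\Delta^4,\ 41\,C_\Delta^2\}.
\]
No factor below $C_\Delta^2$ is possible. More precisely, let
\begin{equation}\label{eq:Lrho}
\Lambda_\varrho:=\max_{0\le a\le\varrho}\ \frac{\varrho+a}{\sin(\varrho+a)}\,\frac{\tan b_a}{b_a},
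\qquad b_a:=\arccos\frac{\cos\varrho}{\cos a}.
\end{equation}
Then $C_\Delta\le\Lambda_\varrho\le\frac4\pi C_\Delta$ and
\[
\E[d(\mhat,\mbar)^2]^{1/2}\le\Lambda_\varrho V_1^{1/2}+c_\varrho V_2 .
\]
The constant $\Lambda_\varrho$ is optimal for every $\varrho$ (Theorems~\ref{thm:lead} and~\ref{thm:sharp}). In the examples of Section~\ref{ssec:cons}, $V_1$ and $V_2$ are $O(1/n)$.

\para{The radius about the mean} Suppose only that the observations lie within distance $R$ of $\mbar$. If $R<\pi/2$, then \eqref{eq:main} holds with $K=1/\cos R$, which is optimal for every such $R$. For any $R<\pi$, it holds with $K=5R/(\lambda\sin R)$, provided that
\[
\lambda:=\frac1n\sum_{i=1}^n\E\big[d(Y_i,\mbar)\cot d(Y_i,\mbar)\big]>0 .
\]
This is optimal up to the factor $5$, and it allows data that do not lie in any hemisphere.

\para{Forward sensitivity} For Markov chains with a Wasserstein-contractive kernel, \eqref{eq:main} gives the rate $1/n$ without reversibility or stationarity (Corollary~\ref{cor:cons}). This answers the question in \cite[Remark 3.11]{RS26}. For the autoregression on which \eqref{eq:RS} does not tend to zero, our bound is an equality. In addition, the error is dominated pathwise by a planar martingale (Theorem~\ref{thm:planar}).

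\para{Pair laws} One might hope for a bound that depends only on the laws of pairs, as in Hilbert spaces. No such bound gives the parametric rate in all Hadamard spaces: for every $k$ and $n\ge k$, there are $k$-wise independent observations in a unit ball with risk arbitrarily close to $1/k$ (Proposition~\ref{prp:kwise}).

\medskip
We do not determine the best constant $K$ in \eqref{eq:RS}, without a remainder term, as a function of the circumradius. We show that it lies between $\Lambda_\varrho$ and $5\Lambda_\varrho$. Power Fr\'echet means are not treated here.

\subsection{Related work}

For independent observations, dimension-free risk bounds are proved in \cite{LPRS23,BS25,Sch26b,BBS26}; the last three also obtain concentration from the Lipschitz continuity of the mean. Central limit theorems for manifold-valued Markov chains are studied in \cite{Abu26}.

The factor $C_\Delta^4$ in \cite{RS26,Sch26b} is the product of the constants in a quadruple, a variance, and a contraction inequality. Sch\"otz \cite{Sch26a,Sch26b} determines the optimal constant in each of them and derives correspondingly sharper risk bounds. On a spherical cap, however, each of the three constants is at least of order $C_\Delta$, so their product is at least of order $C_\Delta^3$. A lower bound of order $C_\Delta^2$ is given in \cite{Sch26b}, where it is matched along a family of domains of fixed diameter. Our upper bound has this order for all domains and all joint laws.

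Passing to the tangent cone is the approach of \cite{LPRS23,BBS26} for independent and identically distributed data. We add a Hilbert-valued function of the distance to $\mbar$, which accounts for the loss of convexity. Lemma~\ref{lmm:comp}(iii) is a truncated form of a comparison that goes back to Yokota \cite{Yok16}. The combination of a change of measure with Jensen's inequality in Lemma~\ref{lmm:ball} also underlies the variance inequality of \cite{Sch26b}.

For real-valued statistics, the two extreme cases of \eqref{eq:main} correspond to Chatterjee's inequalities for exchangeable pairs \cite{Cha07} and Rio's martingale inequality \cite{Rio09}. Linear averages of contractive chains are treated in \cite{JO10}. Theorem~\ref{thm:planar} is modeled on the reduction of Hilbert-valued martingales to two dimensions \cite{KS91}. Its deterministic step is a follow-the-leader estimate of the kind used in online learning, which is linked to martingale inequalities in \cite{RaS17}.

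\subsection{Outline}

After fixing notation in Section~\ref{sec:set}, we define coupling schemes in Section~\ref{sec:dep}. Section~\ref{sec:had} treats Hadamard spaces, and Section~\ref{sec:pos} reduces positive curvature to that case. The appendix contains the geometric lemmas and the two constructions behind the lower bounds.

\section{Setting and notation}\label{sec:set}

Throughout, $(\Q,d)$ is complete and separable, and $B(p,R)$ is a closed ball. We refer to \cite{BH99} for $\CAT(\kappa)$ spaces. We write $\|\cdot\|_s$ for the $L^s$ norm of a random variable, $\nu(g):=\int g\dl\nu$, and $\Phi_*\nu$ for the image of $\nu$ under $\Phi$. We use $0^0:=1$.

\para{Transport} Let $W$ be the $1$-Wasserstein distance. By Kantorovich--Rubinstein duality,
\[
W(\nu,\nu')=\sup\{(\nu-\nu')(g):\Lip(g)\le1\},
\]
so $W(\nu,\nu')$ is a norm of $\nu-\nu'$.

\para{Means} A \emph{Fr\'echet mean} of a probability measure $\nu$ with finite second moment is a minimizer of $q\mapsto\int d(y,q)^2\dl\nu(y)$ over $\Q$. If it is unique, we denote it by $m(\nu)$.

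\para{Sampling notation} The observations $Y_1,\dots,Y_n$ have finite second moments and an arbitrary joint law. Put $\mubar:=n^{-1}\sum_i\mathcal L(Y_i)$ and $\muhat:=n^{-1}\sum_i\delta_{Y_i}$. Their Fr\'echet means are $\mbar$ and $\mhat$.

\section{Dependence through sequential couplings}\label{sec:dep}

\subsection{Coupling schemes}

Let $\F_0\subseteq\dots\subseteq\F_J$ be $\sigma$-algebras such that $\F_0$ is trivial and $\Y$ is $\F_J$-measurable. Define
\begin{equation}\label{eq:nu}
\mu_{jk}:=\mathcal L(Y_k\mid\F_j),\qquad
\bmu_j:=(\mu_{j1},\dots,\mu_{jn}),\qquad
\nu_j:=\frac1n\sum_{k=1}^n\mu_{jk}.
\end{equation}
Then $(\nu_j)$ is a measure-valued martingale from $\nu_0=\mubar$ to $\nu_J=\muhat$.

\begin{definition}\label{def:scheme}
A \emph{coupling scheme} consists of such a filtration and, on a possibly extended probability space, tuples of random measures $\bmu_j^i=(\mu^i_{j1},\dots,\mu^i_{jn})$ for $1\le j\le J$ and $1\le i\le n$. We require that, conditionally on $\F_{j-1}$, the pair $(\bmu_j,\bmu_j^i)$ is exchangeable and $\mu_{ji}^i$ is independent of $\bmu_j$. The \emph{costs} of the scheme are
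\[
\Gamma_j:=\frac1{2n^2}\sum_{i,k=1}^n\E\big[W(\mu_{ji},\mu^i_{ji})\,W(\mu_{jk},\mu^i_{jk})\bigm|\F_j\big],
\qquad
V_s:=\sum_{j=1}^J\|\Gamma_j\|_s,\quad s\in[1,\infty].
\]
\end{definition}

Let $\Phi$ be a $K$-Lipschitz map on a closed set that contains the observations. Taking images of all measures under $\Phi$ gives a coupling scheme for $(\Phi(Y_1),\dots,\Phi(Y_n))$ with costs at most $K^2\Gamma_j$.

\subsection{Examples}

\begin{example}[One step]\label{exa:one}
Let $J=1$ and $\F_1=\sigma(\Y)$. Given exchangeable copies $\Y^i$ with $i$-independence, put $\mu^i_{1k}:=\delta_{Y^i_k}$. Then
\[
\Gamma_1=\frac1{2n^2}\sum_{i,k=1}^n\E\big[d(Y_i,Y_i^i)\,d(Y_k,Y_k^i)\bigm|\Y\big],
\]
and $K^2V_1$ is the right-hand side of \eqref{eq:RS}.
\end{example}

\begin{example}[Forward sensitivity]\label{exa:forward}
Let $J=n$ and $\F_j=\sigma(Y_1,\dots,Y_j)$, so that $\bmu_j$ is a function of $(Y_1,\dots,Y_j)$. Let $Y_j'$ be a conditionally independent copy of $Y_j$ given $\F_{j-1}$, and let $\bmu_j'$ be the same function of $(Y_1,\dots,Y_{j-1},Y_j')$. Setting $\bmu_j^i:=\bmu_j'$ for all $i$ defines a coupling scheme.

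Call $\Y$ \emph{forward $\mathbf b$-sensitive} if $W(\mu_{jk},\mu'_{jk})\le b_{jk}\,d(Y_j,Y_j')$ almost surely for all $j\le k$. The coordinates $k<j$ do not move, so conditional Jensen gives
\begin{equation}\label{eq:forward}
V_s\le\frac1{2n^2}\sum_{j=1}^n\Big(\sum_{k=j}^nb_{jk}\Big)^2\|d(Y_j,Y_j')\|_{2s}^2 .
\end{equation}
Unlike transport sensitivity \cite[Definition 3.6]{RS26}, this condition does not involve the law of the past given the present, and it concerns one future coordinate at a time.

If $\Y$ is a Markov chain whose kernel satisfies
\begin{equation}\label{eq:contr}
W\big(P(y,\cdot),P(z,\cdot)\big)\le\rho\,d(y,z)\qquad\text{for all }y,z\in\Q,
\end{equation}
then $\Lip(Pg)\le\rho\Lip(g)$. Hence $b_{jk}=\rho^{k-j}$ is admissible for every initial law.
\end{example}

\section{Fr\'echet means in Hadamard spaces}\label{sec:had}

In this section, $\Q$ is a Hadamard space.

\subsection{Preliminaries}

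Fr\'echet means exist and are unique, and the quadruple inequality, the variance inequality, and the contraction property hold \cite[Propositions 2.4, 4.3, 4.4 and Theorem 6.3]{Stu03}:
\begin{gather}
d(y,q)^2-d(y,p)^2-d(z,q)^2+d(z,p)^2\le2\,d(q,p)\,d(y,z),\tag{QI}\\
d(m(\nu),q)^2\le\int\big(d(y,q)^2-d(y,m(\nu))^2\big)\dl\nu(y),\tag{VI}\\
d(m(\nu),m(\nu'))\le W(\nu,\nu').\tag{CP}
\end{gather}
Define
\begin{equation}\label{eq:theta}
g_\nu(y):=d(y,\mbar)^2-d(y,m(\nu))^2,\qquad\Theta(\nu):=\nu(g_\nu).
\end{equation}
Then $\Theta(\mubar)=0$, and $d(m(\nu),\mbar)^2\le\Theta(\nu)$ by (VI). Moreover,
\begin{equation}\label{eq:smooth}
\begin{gathered}
(\nu'-\nu)(g_\nu)\le\Theta(\nu')-\Theta(\nu)\le(\nu'-\nu)(g_{\nu'}),\\
\Lip(g_\nu)\le2\,\Theta(\nu)^{1/2},\qquad
\Lip(g_\nu-g_{\nu'})\le2\,W(\nu,\nu').
\end{gathered}
\end{equation}
The first line expresses the minimality of $m(\nu')$ and $m(\nu)$. The second line follows from (QI), combined with (VI) and with (CP). By \eqref{eq:smooth}, $\Theta$ is convex. Along a segment $\nu^t=(1-t)\nu+t\nu'$, it is continuously differentiable with derivative $(\nu'-\nu)(g_{\nu^t})$.

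\begin{lemma}\label{lmm:grad}
Let $s=1$ or $s\ge2$, and put $G_\nu:=s\,\Theta(\nu)^{s-1}g_\nu$. Then
\[
\Lip(G_\nu-G_{\nu'})\le s(2s-1)\big(\Theta(\nu)^{s-1}+\Theta(\nu')^{s-1}\big)W(\nu,\nu').
\]
\end{lemma}

\begin{proof}
For $s=1$, this is part of \eqref{eq:smooth}. Let $s\ge2$, fix $y\ne z$, and write $\omega:=W(\nu,\nu')$,
\[
\theta(t):=\Theta(\nu^t),\qquad a(t):=\frac{g_{\nu^t}(y)-g_{\nu^t}(z)}{d(y,z)}.
\]
By \eqref{eq:smooth}, $|a|\le2\theta^{1/2}$, $|\theta'|\le2\theta^{1/2}\omega$, and $a$ is $2\omega$-Lipschitz. Therefore, almost everywhere,
\[
|(s\theta^{s-1}a)'|\le s\big(4(s-1)+2\big)\theta^{s-1}\omega=2s(2s-1)\theta^{s-1}\omega .
\]
Integrate over $[0,1]$. As $\theta^{s-1}$ is convex, its integral is at most the average of its endpoint values.
\end{proof}

\subsection{The coupling bound}

\begin{theorem}[Sequential coupling bound]\label{thm:had}
Fix any coupling scheme for $\Y$.
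\begin{enumerate}[label=\textup{(\roman*)}]
\item If $s=1$ or $s\ge2$, and the observations have finite moments of order $2s$, then
\[
\|d(\mhat,\mbar)\|_{2s}^2\le(2s-1)V_s .
\]
\item If the observations have finite moments of all orders and $0<V_\infty<\infty$, then
\[
\Pr\big(d(\mhat,\mbar)\ge r\big)\le2\exp\big(-r^2/(2V_\infty)\big)\qquad\text{for all }r\ge0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $j$. For $t\in[0,1]$, put
\[
\tau:=(1-t)\nu_{j-1}+t\nu_j,\qquad
\tau^i:=(1-t)\nu_{j-1}+\frac tn\sum_{k=1}^n\mu^i_{jk},\qquad
f_{j,s}(t):=\E[\Theta(\tau)^s].
\]
Let $H$ be the sum of the first moments about $\mbar$ of the measures $\mubar$, $\mu_{j-1,k}$, $\mu_{jk}$, and $\mu^i_{jk}$. By conditional Jensen, $H\in L^{2s}$. By (CP) and the triangle inequality, all integrands below are bounded by a constant multiple of $H^{2s}$, uniformly in $t$. We may thus differentiate under the expectation:
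\[
f_{j,s}'(t)=\frac1n\sum_{i=1}^n\E\big[(\mu_{ji}-\mu_{j-1,i})(G_\tau)\big].
\]
Condition on $\F_{j-1}$ and $\bmu_j$. Then $G_\tau$ is fixed, and $\mu^i_{ji}$ has the conditional law of $\mu_{ji}$ given $\F_{j-1}$, whose mean measure is $\mu_{j-1,i}$. Hence we may replace $\mu_{j-1,i}$ by $\mu^i_{ji}$. Exchanging $\bmu_j$ and $\bmu_j^i$ then gives
\[
f_{j,s}'(t)=\frac1{2n}\sum_{i=1}^n\E\big[(\mu_{ji}-\mu^i_{ji})(G_\tau-G_{\tau^i})\big].
\]
Apply Lemma~\ref{lmm:grad} and $W(\tau,\tau^i)\le\frac tn\sum_kW(\mu_{jk},\mu^i_{jk})$. By exchangeability, the terms with $\Theta(\tau)^{s-1}$ and $\Theta(\tau^i)^{s-1}$ contribute equally. Since $\tau$ is $\F_j$-measurable, we obtain
\begin{equation}\label{eq:ode}
f_{j,s}'(t)\le2s(2s-1)\,t\,\E\big[\Theta(\tau)^{s-1}\Gamma_j\big].
\end{equation}
Note that $f_{1,s}(0)=0$, $f_{j,s}(1)=f_{j+1,s}(0)$, and $f_{J,s}(1)\ge\E[d(\mhat,\mbar)^{2s}]$.

(i) By \eqref{eq:ode} and H\"older's inequality, the derivative of $(f_{j,s}+\varepsilon)^{1/s}$ is at most $2(2s-1)t\|\Gamma_j\|_s$ for every $\varepsilon>0$. Integrate over $t$, sum over $j$, and let $\varepsilon\to0$.

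(ii) Put $v_j(t):=\sum_{l<j}\|\Gamma_l\|_\infty+t^2\|\Gamma_j\|_\infty$. For integers $s\ge1$, \eqref{eq:ode} gives
\[
f'_{j,s}\le s(2s-1)\,v_j'\,f_{j,s-1},\qquad f_{j,0}=1 .
\]
Induction on $s$, and for fixed $s$ on $j$, yields $f_{j,s}\le(2s-1)!!\,v_j^s$. Summing the power series gives $\E[\cosh(a\,d(\mhat,\mbar))]\le\exp(a^2V_\infty/2)$ for $a\ge0$. Markov's inequality with $a=r/V_\infty$ completes the proof.
\end{proof}

For independent Rademacher variables, resampling one coordinate gives $\Gamma_1=1/n$. By the central limit theorem, the constant in the exponent of (ii) is therefore optimal.

\subsection{Dependency neighborhoods and forward sensitivity}\label{ssec:cons}

\begin{corollary}\label{cor:cons}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that the observations lie in a set of diameter $\delta\in(0,\infty)$, and that each $Y_i$ is independent of $(Y_k)_{k\notin N_i}$ for a set $N_i\ni i$. With $\bar N:=n^{-1}\sum_i\#N_i$,
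\[
\Pr\big(d(\mhat,\mbar)\ge r\big)\le2\exp\big(-nr^2/(\bar N\delta^2)\big).
\]
\item Suppose that $\Y$ is a Markov chain satisfying \eqref{eq:contr} with $\rho\in[0,1)$. Under the assumptions of Theorem~\ref{thm:had}\textup{(i)},
\[
\|d(\mhat,\mbar)\|_{2s}^2\le\frac{2s-1}{2(1-\rho)^2\,n}\,\max_j\|d(Y_j,Y_j')\|_{2s}^2 .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), \cite[Proposition 3.4]{RS26} provides exchangeable copies with $i$-independence and $Y^i_k=Y_k$ for $k\notin N_i$. Thus $\Gamma_1\le\bar N\delta^2/(2n)$ in Example~\ref{exa:one}. For (ii), use \eqref{eq:forward} with $b_{jk}=\rho^{k-j}$.
\end{proof}

\begin{remark}[Exactness for autoregressions]
Let $Y_{j+1}=\rho Y_j+\xi_{j+1}$ on $\R$, where $\rho\in[0,1)$ and $Y_1,\xi_2,\dots,\xi_n$ are independent and square integrable. Then
\[
\mhat-\mbar=\frac1n\sum_{j=1}^n\Big(\sum_{k=j}^n\rho^{k-j}\Big)\big(Y_j-\E[Y_j\mid\F_{j-1}]\big)
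\]
is an orthogonal sum. Its second moment is the right-hand side of \eqref{eq:forward} for $s=1$, so Theorem~\ref{thm:had}(i) is an equality. In contrast, for the stationary process with Rademacher innovations and $0<\rho<1/2$, the best bound obtainable from \eqref{eq:RS} has order $1$. The intermediate bound of \cite{RS26} has at best order $n^{-1/2}$ \cite[Remark 4.14]{RS26}.
\end{remark}

\subsection{Comparison with a planar martingale}

For the measures in \eqref{eq:nu}, define
\[
F_j(q):=\int\big(d(y,\mbar)^2-d(y,q)^2\big)\dl\nu_j(y),\qquad D_j:=\tfrac12\Lip(F_j-F_{j-1}).
\]
By (QI), $D_j\le W(\nu_j,\nu_{j-1})$.

\begin{theorem}[Planar comparison]\label{thm:planar}
On an extended probability space, there is a martingale $(Z_j)_{j=0}^J$ in $\R^2$ with
\[
Z_0=0,\qquad|Z_j-Z_{j-1}|=D_j,\qquad d(m(\nu_j),\mbar)\le|Z_j|\quad\text{for all }j .
\]
In particular, $\E[d(\mhat,\mbar)^2]\le\sum_j\E[D_j^2]$. In a Hilbert space, this last bound is an equality for every joint law and every filtration.
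\end{theorem}

\begin{proof}
Write $m_j:=m(\nu_j)$, $\Theta_j:=\Theta(\nu_j)=F_j(m_j)$, and $\zeta_j:=(F_j-F_{j-1})(m_{j-1})$. Then $\E[\zeta_j\mid\F_{j-1}]=0$. Since $F_j-F_{j-1}$ vanishes at $\mbar$, we have $|\zeta_j|\le2D_j\Theta_{j-1}^{1/2}$. With $\delta:=d(m_j,m_{j-1})$, (VI) gives $F_{j-1}(m_j)\le\Theta_{j-1}-\delta^2$. Hence
\[
\Theta_j\le\Theta_{j-1}-\delta^2+\zeta_j+2D_j\delta\le\Theta_{j-1}+\zeta_j+D_j^2 .
\]
Identify $\R^2$ with $\mathbb C$, and let $\varepsilon_1,\dots,\varepsilon_J$ be independent uniform signs, independent of $\F_J$. Suppose that $|Z_{j-1}|^2\ge\Theta_{j-1}$. Put $e:=Z_{j-1}/|Z_{j-1}|$ and $\xi:=\zeta_j/(2|Z_{j-1}|)$. If $Z_{j-1}=0$, then $\zeta_j=0$, and we put $e:=1$ and $\xi:=0$. In both cases $|\xi|\le D_j$, and we define
\[
Z_j:=Z_{j-1}+e\Big(\xi+\mathrm i\,\varepsilon_j\sqrt{D_j^2-\xi^2}\Big).
\]
The increment has modulus $D_j$ and is centered given $\F_{j-1}$ and $\varepsilon_1,\dots,\varepsilon_{j-1}$. Moreover, $|Z_j|^2=|Z_{j-1}|^2+\zeta_j+D_j^2\ge\Theta_j$, which continues the induction. In a Hilbert space, $m_j=\E[\mhat\mid\F_j]$ and $D_j=\|m_j-m_{j-1}\|$, which gives the equality.
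\end{proof}

Consequently, the Bernstein and Rosenthal inequalities for Hilbert-valued martingales \cite{Pin94}, which involve only the norms of the increments, apply to $d(\mhat,\mbar)$ with unchanged constants.

\subsection{Pair laws do not control the risk}

Pair laws do not determine the risk \cite[Remark 4.4(iii)]{RS26}. The next result shows that they do not even determine its order, and that marginals of any fixed dimension do not either.

\begin{proposition}[Proof in Appendix~\ref{app:kwise}]\label{prp:kwise}
Let $n\ge k\ge2$ and $\varepsilon>0$. There are a separable Hadamard space and identically distributed, $k$-wise independent observations with $d(Y_i,\mbar)\le1$ and $\E[d(\mhat,\mbar)^2]\ge1/k-\varepsilon$.
\end{proposition}

An independent sample with the same $k$-dimensional marginals has risk at most $2/n$, by \eqref{eq:RS}.

\section{Fr\'echet means in spaces with a positive curvature upper bound}\label{sec:pos}

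In this section, $\Q$ is a $\CAT(1)$ space. The case of general $\kappa>0$ follows by multiplying the metric by $\sqrt\kappa$.

\subsection{Preliminaries}

On $[0,\pi)$, define the continuous functions
\[
S(r):=\frac r{\sin r},\qquad u(r):=r\cot r,\qquad w(r):=-u'(r)=\frac{r-\sin r\cos r}{\sin^2r}.
\]
The function $S$ is increasing. All nonconstant terms of the Taylor series $u(r)=1-r^2/3-\cdots$ are nonpositive. Thus $u$ is decreasing, $w$ is increasing, $u(r)\le1-r^2/3$, and $w(r)\ge2r/3$. For $t\in(0,\pi]$, let
\[
u_t(r):=1-\int_0^r\min\{w(v),w(\pi-t/2)\}\dl v .
\]
This is $u$ continued along its tangent beyond $\pi-t/2$. It is concave, and $u_t\ge u$.

The completed tangent cone $T_p$ at $p\in\Q$ is a Hadamard space \cite[Theorem II.3.19]{BH99}. We write $|v|$ for the distance to its apex and $\langle v,v'\rangle:=|v||v'|\cos\angle(v,v')$. For $d(y,p)<\pi$, the element $\log_py\in T_p$ has length $d(y,p)$ and the direction of the geodesic from $p$ to $y$. For $\nu$ concentrated on a ball $B(p,R)$ with $R<\pi$, put
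\[
A_p(\nu):=\big|m\big((\log_p)_*\nu\big)\big|,\qquad
\lambda_p(\nu):=\int u(d(y,p))\dl\nu(y).
\]

\begin{lemma}[Proof in Appendix~\ref{app:comp}]\label{lmm:comp}
Let $R<\pi$, and let $\nu$ be concentrated on $B(p,R)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The map $\log_p$ is $S(R)$-Lipschitz on $B(p,R)$. In particular, $T_p$ is separable.
\item For every unit $e\in T_p$, we have $\int\langle\log_py,e\rangle\dl\nu(y)\le A_p(\nu)$. If $p$ is a Fr\'echet mean of $\nu$, then $A_p(\nu)=0$.
\item Let $t:=d(p,q)\in(0,\pi)$, and let $e$ be the direction from $p$ to $q$. For $y\in B(p,R)$,
\[
\tfrac12\big(d(y,q)^2-d(y,p)^2\big)\ge(1-\cos t)\,u_t(d(y,p))-\sin t\,\langle\log_py,e\rangle .
\]
\end{enumerate}
\end{lemma}

Suppose that $q$ is a Fr\'echet mean of $\nu$, that $t=d(p,q)\in(0,\pi)$, and that $\nu$ is concentrated on $B(p,R)\cap B(q,R)$ for some $R<\pi$. Integrate (iii), add the same inequality with $p$ and $q$ interchanged, and use (ii) and $u_t\ge u$. This gives
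\begin{equation}\label{eq:two}
\big(\lambda_p(\nu)+\lambda_q(\nu)\big)\tan(t/2)\le A_p(\nu).
\end{equation}

A measure on a closed convex set $\mathcal C$ of circumradius $\varrho<\pi/2$ has a unique Fr\'echet mean, which lies in $\mathcal C$; see \cite[Theorem B]{Yok16} and \cite[Section 5.1]{RS26}. Closed balls of radius below $\pi/2$ are convex, and $\mathcal C$ is contained in a closed ball of radius $\varrho$ \cite[Propositions II.1.4 and II.2.7]{BH99}. Recall $b_a$ and $\Lambda_\varrho=\max_aS(\varrho+a)/u(b_a)$ from \eqref{eq:Lrho}, and note that $C_\Delta=S(2\varrho)$.

\begin{lemma}[Proof in Appendix~\ref{app:ball}]\label{lmm:ball}
Let $\nu$ be concentrated on $B(o,\varrho)$ with $\varrho<\pi/2$. Let $p:=m(\nu)$ and $a:=d(o,p)$. Then $\lambda_p(\nu)\ge u(b_a)\ge u(\varrho)$. Moreover, $C_\Delta\le\Lambda_\varrho\le\frac4\pi C_\Delta$.
\end{lemma}

From now on, we assume that $\mubar$ has a Fr\'echet mean $\mbar$ such that
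\begin{equation}\label{eq:ass}
\mubar(B(\mbar,R))=1\ \text{ for some }R<\pi,\qquad\lambda:=\lambda_{\mbar}(\mubar)>0,
\end{equation}
and we put $\Lambda:=S(R)/\lambda$. We also assume that $\mhat$ is a measurable choice of a Fr\'echet mean of $\muhat$; it need not be unique. These assumptions hold if the observations lie in a set $\mathcal C$ as above. In that case, Lemma~\ref{lmm:ball} allows us to take
\begin{equation}\label{eq:ballpar}
R=\varrho+a\le2\varrho,\qquad\text{with}\quad\lambda\ge u(\varrho)\quad\text{and}\quad\Lambda\le\Lambda_\varrho .
\end{equation}

\subsection{Reduction to a Hadamard space}

\begin{theorem}[Reduction]\label{thm:red}
Assume \eqref{eq:ass}, and let $K:=5\Lambda$. There are a separable Hadamard space $\mathcal H$ and a $K$-Lipschitz map $\Phi\colon B(\mbar,R)\to\mathcal H$ such that
\begin{equation}\label{eq:red}
d(q,\mbar)\le d_{\mathcal H}\big(m(\Phi_*\nu),m(\Phi_*\mubar)\big)
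\end{equation}
for every probability measure $\nu$ on $B(\mbar,R)$ and every Fr\'echet mean $q$ of $\nu$. If $R<\pi/2$, the same holds with $K=1/\cos R$.
\end{theorem}

\begin{proof}
Write $p:=\mbar$, $r:=d(\cdot,p)$, $t:=d(p,q)$, and $A:=A_p(\nu)$. We may assume that $t>0$. By Lemma~\ref{lmm:comp}(ii), the mean of $(\log_p)_*\mubar$ is the apex.

\para{The case $R<\pi/2$} Here $q\in B(p,R)$, so \eqref{eq:two} applies with radius $2R$. We have $\lambda_p(\nu)\ge u(R)$ by monotonicity, and $\lambda_q(\nu)\ge u(R)$ by Lemma~\ref{lmm:ball}. Hence $u(R)\,t\le A$. The map $\Phi:=\log_p/u(R)$ therefore satisfies \eqref{eq:red}, and it is Lipschitz with constant $S(R)/u(R)=1/\cos R$.

\para{The radial coordinate} For general $R$, define a curve $\gamma\colon[0,R]\to L^2(0,\infty)$ and a number $M$ by
\[
\gamma(x):=\sqrt{\pi/2}\int_0^x\ind_{[0,w(v)]}\dl v,\qquad
M:=\Big\|\int\gamma\circ r\dl(\nu-\mubar)\Big\|_{L^2}.
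\]
The function $w(x)/S(x)^2$ has derivative $2\cos x\,(\sin x-x\cos x)/x^3$. Its maximum is thus attained at $\pi/2$ and equals $2/\pi$. Consequently, $\gamma$ is Lipschitz with constant $(\pi w(R)/2)^{1/2}\le S(R)$. Since $\langle\ind_{[0,a]},\ind_{[0,b]}\rangle=\min\{a,b\}$, we have
\[
u_\tau(x)=1-\sqrt{2/\pi}\,\big\langle\gamma(x),\ind_{[0,w(\pi-\tau/2)]}\big\rangle
\]
for every $\tau\in(0,\pi]$. Therefore
\begin{equation}\label{eq:rad}
\nu(u_\tau\circ r)\ge\lambda-\big(\tfrac2\pi\,w(\pi-\tau/2)\big)^{1/2}M .
\end{equation}
Let
\begin{equation}\label{eq:Phi}
\mathcal H:=T_p\times L^2(0,\infty),\qquad
\Phi:=\lambda^{-1}\big(\sqrt{10}\,\log_p,\ \sqrt{15}\,\gamma\circ r\big).
\end{equation}
This map is $5\Lambda$-Lipschitz. Means in a product are taken componentwise, so \eqref{eq:red} amounts to
\begin{equation}\label{eq:goal}
\lambda^2t^2\le10A^2+15M^2 .
\end{equation}

\para{Proof of \eqref{eq:goal} for $t<\pi$} Put $x:=t/2$. Integrating Lemma~\ref{lmm:comp}(iii) and using the minimality of $q$ gives $\nu(u_t\circ r)\le A\cot x$. Combine this with \eqref{eq:rad} and multiply by $t$:
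\[
\lambda t\le2u(x)A+cM,\qquad c^2:=\tfrac8\pi x^2w(\pi-x).
\]
We have $w(\pi-x)=\pi/\sin^2x-w(x)$ and $S(x)^2=u(x)^2+x^2$. With $0\le u(x)\le1-x^2/3$ and $w(x)\ge2x/3$, this gives
\[
6u(x)^2+c^2=14u(x)^2+8x^2-\frac8\pi x^2w(x)
\le14+x^2\Big(\frac{14}9x^2-\frac{16}{3\pi}x-\frac43\Big).
\]
The last bracket is convex in $x$, and it is negative at $0$ and at $\pi/2$, where it equals $7\pi^2/18-4$. Hence $6u(x)^2+c^2\le14$. By the Cauchy--Schwarz inequality, $\lambda^2t^2\le14(\frac23A^2+M^2)$, which implies \eqref{eq:goal}.

\para{Proof of \eqref{eq:goal} for $t\ge\pi$} Now $d(\cdot,q)\ge t-r\ge0$ on $B(p,R)$, so the minimality of $q$ implies $\nu(r)\ge t/2$. By concavity, $u_\pi(x)\le\frac\pi2(\frac\pi2-x)$. Hence \eqref{eq:rad} with $\tau=\pi$ gives
\[
M\ge\lambda+\tfrac\pi4(t-\pi)\ge\lambda t/\pi,
\]
where we used $\lambda\le1$. As $\pi^2\le15$, this implies \eqref{eq:goal}.
\end{proof}

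Taking $\nu=\mubar$ shows that the population mean is unique under \eqref{eq:ass}.

\subsection{The coupling bound}

\begin{theorem}[Sequential coupling bound]\label{thm:pos}
Assume \eqref{eq:ass}, and fix any coupling scheme. Both bounds in \eqref{eq:main} hold, for $s=1$ or $s\ge2$ and for $V_\infty>0$, respectively, with each of the following constants:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $K=5\Lambda$;
\item $K=1/\cos R$, if $R<\pi/2$;
\item $K=\min\{C_\Delta^2,5\Lambda_\varrho\}$, if the observations lie in a closed convex set $\mathcal C$ of circumradius $\varrho<\pi/2$. In this case, $K^2\le\min\{C_\Delta^4,41C_\Delta^2\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a) and (b), apply Theorem~\ref{thm:had} to the bounded observations $\Phi(Y_i)$, whose costs are at most $K^2\Gamma_j$, and use \eqref{eq:red} with $\nu=\muhat$. The constant $5\Lambda_\varrho$ in (c) follows from (a) and \eqref{eq:ballpar}. By Lemma~\ref{lmm:ball}, its square is at most $400\pi^{-2}C_\Delta^2\le41C_\Delta^2$.

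It remains to justify the constant $C_\Delta^2$. On $\mathcal C$, the inequalities (QI), (VI), and (CP) hold with their right-hand sides multiplied by $C_\Delta$, $C_\Delta$, and $C_\Delta^2$, respectively; see \cite[Theorem 1.4]{Sch26a} and \cite[Theorems A.2 and A.12]{Sch26b}. Divide $g_\nu$ and $\Theta$ in \eqref{eq:theta} by $C_\Delta^3$. The resulting functions satisfy \eqref{eq:smooth} on $\mathcal C$, and $d(m(\nu),\mbar)^2\le C_\Delta^4\Theta(\nu)$. The proofs of Lemma~\ref{lmm:grad} and Theorem~\ref{thm:had} bound the moments of $\Theta(\muhat)$ using only \eqref{eq:smooth}, $\Theta(\mubar)=0$, and integrability, which is automatic here.
\end{proof}

Thus Corollary~\ref{cor:cons} holds with $d(\mhat,\mbar)$ replaced by $d(\mhat,\mbar)/K$. The factor $5$ can be removed at the price of a second-order term.

\begin{theorem}[Leading constant]\label{thm:lead}
Assume \eqref{eq:ass}, and fix any coupling scheme. Then
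\[
\|d(\mhat,\mbar)\|_2\le\Lambda V_1^{1/2}+c\,V_2,
\]
where $c$ depends continuously on $(R,\lambda)\in[0,\pi)\times(0,1]$ and on nothing else. In the setting of Theorem~\ref{thm:pos}\textup{(c)}, the bound holds with $\Lambda_\varrho$ and a constant $c_\varrho$ in place of $\Lambda$ and $c$.
\end{theorem}

\begin{proof}
Use the notation of the proof of Theorem~\ref{thm:red} with $\nu=\muhat$ and $q=\mhat$. Let $X$ be the right-hand side of \eqref{eq:red} for the map \eqref{eq:Phi}. Then $t\le X$ and $M\le X$. Put $\varepsilon:=(\pi-R)/2$ and $\omega:=w(\pi-\varepsilon)$. If $t>\varepsilon$, then $t\le X^2/\varepsilon$.

Let $0<t\le\varepsilon$. Then all observations lie within $\pi-\varepsilon$ of both $p$ and $q$. As $u=u_{2\varepsilon}$ on $[0,R]$, \eqref{eq:rad} gives $\lambda_p(\nu)\ge\lambda-\sqrt\omega\,X$. As $u$ is $\omega$-Lipschitz on $[0,\pi-\varepsilon]$, also $\lambda_q(\nu)\ge\lambda_p(\nu)-\omega X$. By \eqref{eq:two} and $t/2\le\tan(t/2)\le t$,
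\[
\lambda t\le2\lambda\tan(t/2)\le A+(2\sqrt\omega+\omega)X^2 .
\]
In all cases, $t\le A/\lambda+c'X^2$ with $c':=\max\{1/\varepsilon,(2\sqrt\omega+\omega)/\lambda\}$. Theorem~\ref{thm:had}(i), applied to $\log_pY_i$ with $s=1$ and to $\Phi(Y_i)$ with $s=2$, gives $\|A\|_2\le S(R)V_1^{1/2}$ and $\|X^2\|_2\le75\Lambda^2V_2$. This proves the first claim. The second follows from \eqref{eq:ballpar}.
\end{proof}

\subsection{Sharpness}

\begin{theorem}[Proof in Appendix~\ref{app:sharp}]\label{thm:sharp}
Let $\Q$ be the unit sphere $\mathbb S^3$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $R\in(0,\pi)$ and $\lambda\in(0,1]$ with $\lambda\ge u(R)$. There are samples and one-step schemes, indexed by odd $n$, whose parameters in \eqref{eq:ass} tend to $(R,\lambda)$, and for which $V_1=V_2\to0$ and
\[
\liminf_{n\to\infty}\frac{\|d(\mhat,\mbar)\|_2}{V_1^{1/2}}\ge\frac{S(R)}\lambda .
\]
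\item If \eqref{eq:RS} holds for all samples within distance $R\in(0,\pi/2)$ of $\mbar$, then $K\ge1/\cos R$.
\item If $\|d(\mhat,\mbar)\|_2\le KV_1^{1/2}+cV_2$ holds, with some $c\ge0$, for all samples in a ball of radius $\varrho\in(0,\pi/2)$ and all one-step schemes, then $K\ge\Lambda_\varrho\ge C_\Delta$.
\end{enumerate}
\end{theorem}

Since $u(R)\le\lambda\le1$ holds automatically, (i) covers all parameters with $R>0$. It shows that the constant must diverge as $R\uparrow\pi$ and as $\lambda\downarrow0$.

\appendix

\section{Auxiliary results}

We use the hinge comparison. Let $r=d(p,y)<\pi$ and $t=d(p,q)<\pi$, and let $\theta$ be the angle at $p$ between $y$ and $q$, chosen arbitrarily if $rt=0$. Then
\begin{equation}\label{eq:hinge}
d(y,q)\ge D,\qquad\text{where }D\in[0,\pi],\quad\cos D=\cos r\cos t+\sin r\sin t\cos\theta .
\end{equation}
For triangles of perimeter below $2\pi$, this is \cite[Proposition II.1.7]{BH99}. Otherwise $d(y,q)\ge2\pi-r-t\ge D$, because spherical triangles have perimeter at most $2\pi$.

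\subsection{Proof of Lemma~\ref{lmm:comp}}\label{app:comp}

(i) Let $r,t\le R$ in \eqref{eq:hinge}, and put $\delta:=|r-t|\le D$. Then
\[
4\sin r\sin t\,\sin^2\frac\theta2=4\sin\frac{D-\delta}2\,\sin\frac{D+\delta}2\le D^2-\delta^2 .
\]
The squared distance between $\log_py$ and $\log_pq$ is therefore
\[
\delta^2+4rt\sin^2\frac\theta2\le\delta^2+S(R)^2(D^2-\delta^2)\le S(R)^2d(y,q)^2 .
\]
Separability follows because the multiples of the elements of $\log_p(B(p,1))$ are dense in $T_p$.

(ii) For a unit $e$, put $c(e):=\int\langle\log_py,e\rangle\dl\nu(y)$. Up to an additive constant, the Fr\'echet objective of $(\log_p)_*\nu$ at the point $ae$, $a\ge0$, is $a^2-2a\,c(e)$. Minimizing over $a$ and $e$ gives $A_p(\nu)=\max\{0,\sup_ec(e)\}$. Now let $e$ be the direction of a unit-speed geodesic from $p$. By the first variation formula \cite[Corollary II.3.6]{BH99} and bounded convergence, the Fr\'echet objective of $\nu$ has derivative $-2c(e)$ at $p$ along this geodesic. If $p$ is a minimizer, then $c(e)\le0$ for these directions, and by density for all directions.

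(iii) The function $\phi(z):=\frac12(\arccos z)^2$ satisfies $\phi'(\cos v)=-S(v)$, so it is convex on $[-1,1]$. For $c\in[-1,1]$, let
\[
H(c):=\phi(\cos r\cos t+c\sin r\sin t)-\tfrac12r^2+c\,r\sin t .
\]
By \eqref{eq:hinge}, it suffices to show that $H\ge(1-\cos t)u_t(r)$. The tangent of $\phi$ at $\cos r$ gives
\[
H(c)\ge S(r)\big(\cos r-\cos r\cos t-c\sin r\sin t\big)+c\,r\sin t=(1-\cos t)\,u(r).
\]
This settles the case $r\le r_0:=\pi-t/2$.

Let $r>r_0$, and let $D$ be as in \eqref{eq:hinge} with $\cos\theta=c$. Then $D\le2\pi-r-t<r$, and the first inequality is an equality for $c=-1$. Hence $H'(c)=\sin r\sin t\,(S(r)-S(D))\ge0$, and
\[
H(c)\ge H(-1)=\tfrac12(2\pi-t)^2-r\,(2\pi-t+\sin t).
\]
The right-hand side is affine in $r$. Its value at $r_0$ is $-r_0\sin t=(1-\cos t)u(r_0)$, and its slope is $-(1-\cos t)w(r_0)$. It therefore equals $(1-\cos t)u_t(r)$. \qed

\subsection{Proof of Lemma~\ref{lmm:ball}}\label{app:ball}

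Write $r:=d(\cdot,p)$ and $b:=b_a\le\varrho$. For $y\in B(o,\varrho)$, \eqref{eq:hinge} with $q=o$ gives
\[
\cos\varrho\le\cos r\cos a+\sin r\sin a\cos\theta .
\]
Multiply by $S(r)$ and integrate. By Lemma~\ref{lmm:comp}(ii), the last term has a nonpositive integral. With $I:=\nu(S\circ r)$, we obtain $z:=\lambda_p(\nu)/I\ge\cos b$.

Define $\sigma$ on $(-1,1]$ by $\sigma(\cos v):=1/S(v)=\int_0^1\cos(xv)\dl x$. The derivative of the integrand with respect to $\cos v$ is $x\sin(xv)/\sin v$. This is nondecreasing in $v$, since its logarithmic derivative is $(u(xv)-u(v))/v\ge0$. Hence $\sigma$ is concave. Under the probability measure $I^{-1}S(r)\dl\nu$, the function $\cos r$ has mean $z$, and $\sigma(\cos r)$ has mean $1/I$. Jensen's inequality gives $1/I\le\sigma(z)$, and so
\[
\lambda_p(\nu)=zI\ge z/\sigma(z)=u(\arccos z)\ge u(b).
\]

The choice $a=\varrho$ in \eqref{eq:Lrho} shows that $\Lambda_\varrho\ge C_\Delta$. For the upper bound, we may assume that $\varrho>0$. For every $a\in[0,\varrho]$, the relation $\cos a\cos b=\cos\varrho$ gives
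\[
\frac{S(\varrho+a)}{u(b)}=\frac{\varrho+a}{S(b)\cos\varrho\,(\sin\varrho+\cos b\sin a)} .
\]
Since $a\le\varrho$, we have
\[
\varrho+a\le S(\varrho)(\sin\varrho+\sin a),\qquad
\sin\varrho+\cos b\sin a\ge\tfrac12(1+\cos b)(\sin\varrho+\sin a).
\]
As $S(\varrho)/\cos\varrho=C_\Delta$, the quotient is at most $C_\Delta\cdot2\tan(b/2)/b\le\frac4\pi C_\Delta$. \qed

\section{Proof of Proposition~\ref{prp:kwise}}\label{app:kwise}

Let $\mathbb F$ be a finite field with distinct elements $a_1,\dots,a_n$, and let $L>k$. The flag complex of nonzero proper subspaces of $\mathbb F^L$ is a finite spherical building. It is $\CAT(1)$ and its apartments are isometrically embedded \cite[Theorem II.10A.4]{BH99}, so the Euclidean cone $\Q$ over it is a separable Hadamard space \cite[Theorem II.3.14]{BH99}. Each basis $v_1,\dots,v_L$ of $\mathbb F^L$ gives an isometric copy of $\{x\in\R^L:\sum_lx_l=0\}$ in $\Q$. In this copy, the span of $(v_l)_{l\in I}$ is the direction of $\ind_I-(\#I/L)\ind$.

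For $v\ne0$, let $P(v)\in\Q$ be the point at distance $(1-1/L)^{1/2}$ from the apex in the direction of the line $\mathbb Fv$. Let $P(0)$ be the apex. In the copy above, $P(v_l)=\ind_{\{l\}}-\ind/L$. The copy is closed and convex, so Fr\'echet means of measures on it are Euclidean averages. Hence, for linearly independent $v_1,\dots,v_h$, the mean of $P(v_1),\dots,P(v_h)$ depends only on their span and has squared distance $1/h-1/L$ from the apex. We also note that a mixture of measures with a common Fr\'echet mean has that same mean.

We use the polynomial construction of \cite{Jof74}. Let $U_0,\dots,U_{k-1}$ be independent and uniform on $\mathbb F^L$, and put
\[
X_i:=\sum_{l=0}^{k-1}a_i^lU_l,\qquad Y_i:=P(X_i).
\]
Vandermonde matrices are invertible, so any $k$ of the $X_i$ are independent and uniform, and they span the same subspace as the $U_l$. The law of $Y_i$ is a mixture of the point mass at the apex and of uniform measures on images of bases. Thus $\mbar$ is the apex, and $d(Y_i,\mbar)\le1$.

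The measure $\muhat$ is the average of the empirical measures of all subsamples of size $k$. If the $U_l$ are linearly independent, these measures have a common mean, and $d(\mhat,\mbar)^2=1/k-1/L$. The probability of linear independence tends to one as $L\to\infty$. \qed

\section{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

Let $e_0,\dots,e_3$ be an orthonormal basis of $\R^4$, and fix $b\in[0,\pi/2)$ and $r\in(0,\pi)$. For odd $n$, put $\eta:=1/n$ and
\[
z_\pm:=\cos b\,e_0\pm\sin b\,e_1,\qquad
y_\pm:=\cos\eta\,(\cos r\,e_0+\sin r\,e_2)\pm\sin\eta\,e_3 .
\]
Place $(n-1)/2$ deterministic observations at each of $z_+$ and $z_-$, and let $Y_n$ be uniform on $\{y_+,y_-\}$. Let $\Y^i$ be obtained by resampling the $i$-th coordinate. As $d(y_+,y_-)=2\eta$, the cost is the constant $\Gamma_1=\eta^2/n^2$.

As $n\to\infty$, the measure $\mubar$ and both possible values of $\muhat$ converge to $(\delta_{z_+}+\delta_{z_-})/2$, whose unique Fr\'echet mean is $e_0$. By compactness, all their Fr\'echet means converge to $e_0$. Thus \eqref{eq:ass} holds for large $n$, with parameters tending to $(\max\{b,r\},u(b))$. In particular, $\mbar$ is unique by Theorem~\ref{thm:red}. It is therefore fixed by the reflection in $e_3^\perp$, and $d(\mhat,\mbar)\ge|\langle\mhat,e_3\rangle|$.

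Put $r_i:=d(Y_i,\mhat)$, which is less than $\pi$ for large $n$. The gradient of the empirical objective vanishes at $\mhat$, that is,
\[
\sum_{i=1}^nS(r_i)\,Y_i=\Big(\sum_{i=1}^nu(r_i)\Big)\mhat .
\]
Taking the $e_3$-component gives
\begin{equation}\label{eq:ratio}
\frac{d(\mhat,\mbar)}{\Gamma_1^{1/2}}\ge\frac{S(r_n)}{n^{-1}\sum_iu(r_i)}\cdot\frac{\sin\eta}\eta\longrightarrow\frac{S(r)}{u(b)} .
\end{equation}

For (i), take $r=R$ and choose $b\le R$ with $u(b)=\lambda$.

For (ii), take $b=r<R$. The observations lie in $B(\mbar,R)$ for large $n$, and \eqref{eq:ratio} gives $K\ge1/\cos r$. Let $r\uparrow R$.

For (iii), fix $a\in[0,\varrho]$, and take $b=b_a$, $r\in(a,\varrho+a)$, and $o:=\cos a\,e_0+\sin a\,e_2$. Then $d(o,z_\pm)=\varrho$ and $d(o,y_\pm)\to r-a<\varrho$, so the observations lie in $B(o,\varrho)$ for large $n$. Since $V_2/V_1^{1/2}\to0$, \eqref{eq:ratio} gives $K\ge S(r)/u(b_a)$. Let $r\uparrow\varrho+a$ and maximize over $a$. \qed

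\end{document}
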